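# Decoupling and Irrelevant Operators beyond Perturbation Theory in Four Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the factorization of virtual heavy-particle effects for the exact Green functions of a four-dimensional field theory. The model has two real scalar fields with masses $m\le M$ and quartic couplings of size $g$, on the infinite lattice of spacing $1/\Lambda_0$. For every $N$, its light-particle Green functions are reproduced by an exact one-field $\phi^4$ theory with finitely many insertions of local vertices of dimension at most $4+2N$. The error in the $n$-point function is at most $Cg^{n/2}m^{4-n}(m/M)^{2N+2}$, with no logarithms. This holds whenever $g\log(2\Lambda_0/m)$ is smaller than a constant, so the ratios of scales may be exponentially large in $1/g$. The proof combines a flow equation truncated at $O(1/g)$ legs with Gaussian domination.

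## 1 INTRODUCTION

Effective field theory rests on the expectation that a heavy particle is felt at low energy only through local vertices, each suppressed by a power of its mass. Wilson's renormalization group [1] explains why this should be so, and Polchinski's flow equation [2] turns the explanation into estimates.

The leading statement is the decoupling theorem of Appelquist and Carazzone [3]. The corrections of order $1/M^2$ were factorized in Refs. [4,5]. Kim [6] treated every order in $1/M^2$ for a theory with one light and one heavy scalar. He showed that vertices of dimension at most $4+2N$ reproduce each perturbative coefficient up to $(m/M)^{2N+2}$ times a polynomial in $\log(M/m)$. Related flow equation proofs are due to Girardello and Zaffaroni [7] and to Ball and Thorne [8]. For dimensionally regularized graphs there is the large mass expansion [9]; see [10] for a recent derivation by regions. Flow equations also give convergence of the operator product expansion at fixed loop order [11].

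All these results concern coefficients of a formal series in the couplings. They do not bound the exact Green functions, because the error of any fixed order of perturbation theory can be far larger than $(m/M)^{2N+2}$. Constructive work on four-dimensional $\phi^4$ theory [12,13] controls exact correlations, but addresses their leading long-distance behavior. We know of no earlier nonperturbative proof of heavy-mass factorization in four dimensions.

In this paper we give one for the model of Ref. [6]. Let $G_n$ be the exact connected amputated function of $n$ light fields. Let $G_n^{(k)}$ be the term of order $k$ in the insertions of local vertices into an exact one-field theory. Theorem 4 states that, at momenta of order $m$,
$$
\Big|G_n-\sum_{k=0}^N G_n^{(k)}\Big|\le C\,g^{n/2}m^{4-n}\Big(\frac mM\Big)^{2N+2}
\qquad\text{if}\qquad g\log\frac{2\Lambda_0}{m}\le\epsilon .
$$
Neither side is expanded in the couplings, and the volume is infinite. The constants $C$ and $\epsilon$ do not depend on $g,m,M$ or $\Lambda_0$. The power of $m/M$ is that of the first omitted vertices, and $g^{n/2}$ is the size of a one-loop graph.

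The cutoff needs a comment. In Ref. [6] it is removed order by order. One does not expect this to be possible for the exact interacting theory, and for one field triviality is a theorem [14]. One-loop running places the Landau pole where $g\log(\Lambda_0/m)$ reaches a constant. Our hypothesis has this form, with a smaller constant. We do not treat a fixed bare coupling with $\Lambda_0/m\to\infty$.

The hypothesis is useful because it makes every error of size $e^{-c/g}$ smaller than the powers of $m/\Lambda_0$ that we need. We solve a truncated flow equation in norms that follow the power counting without logarithmic loss. We then show that the exact theory differs from this solution by $e^{-c/g}$.

Several tools are borrowed. The probabilistic form of the flow equation is that of Refs. [15,16], and approximate solutions have been used to control exact models in Ref. [17]. Our extraction of local parts follows Ref. [18]. Large fields are excluded with Gaussian domination [19]. The infinite-volume limit uses the purity bootstrap of the recent proof of the Haldane gap, described and extended in Ref. [20].

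The paper is organized as follows. Section 2 sets up the flow equation and its norms. Section 3 defines the full theory and compares exact Green functions with the flow. Section 4 constructs the effective theory and proves factorization. Section 5 concludes. The Appendix treats the infinite-volume limit.

## 2 THE FLOW EQUATION

We use lattice units, $\Lambda_0=1$, with $0<m\le M\le1$. The field is $\Phi=(\Phi^1,\Phi^2)=(\phi,\psi)$. We put $m_1=m$, $m_2=M$ and $H=\mathrm{diag}(-\Delta+m_\sigma^2)$, where $\Delta$ is the nearest-neighbor Laplacian. Forward differences are written $\nabla^w$, and $|x|=\max_\mu|x_\mu|$.

Fix integers $N\ge0$ and $n_0\ge4$ and a number $b>0$, and put $q=2N+8$. We assume
$$g\log(2/m)\le\epsilon \tag{2.1}$$
and define
$$h^2=\eta/g,\qquad \bar n=2\lfloor\eta^2/2g\rfloor .$$
First $\eta$ is chosen small, depending on $N$ and $b$. Then $\epsilon\le\eta^2$ is chosen small, depending also on $\eta$ and $n_0$. In particular $g$ is small and $\bar n$ is large. Constants $C,c>0$ never depend on $g,m,M,\epsilon$. In this section, and wherever a constant multiplies $\eta$, they do not depend on $\eta$ either.

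The flow parameter $u$ is the logarithm of a length $\lambda=e^u$. It ranges over $[0,\bar u]$, where $\bar u=\frac12\log(1+2/m^2)$. Thus $e^{\bar u}$ is of order $1/m$ and $\bar u\le\eta h^2$. Define $t=t(u)\in[0,\infty]$ and the propagators by
$$
\lambda^2=1+\int_0^t e^{-sm^2/2}ds,\qquad P_u=e^{-tH}H^{-1},\qquad \dot P_u:=-\partial_uP_u=2\lambda^2e^{tm^2/2}e^{-tH}.
$$
Put $\rho_1=1$ and $\rho_2=\rho=(1+M\lambda)^{-1}$. For a small absolute constant $\kappa$ and $|w|\le2q$,
$$|\nabla^w\dot P_u^\sigma(x)|\le C\lambda^{-2-|w|}e^{-2\kappa|x|/\lambda}\rho_\sigma^{\,q}. \tag{2.2}$$
To see this, shift one momentum in the Fourier integral of $e^{t\Delta}$ by $\pm2i\kappa/\lambda$. Since $\lambda^2\le1+t\le C\lambda^2(1+tm^2)$, the shift costs at most $Ce^{tm^2/4}$. A factor $e^{-tm_\sigma^2/4}\le C\rho_\sigma^q$ remains.

Polchinski's equation is
$$\partial_uV=\mathcal AV-\mathcal B(V,V), \tag{2.3}$$
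$$
\mathcal AW=\frac12\sum_{\sigma,x,y}\dot P^\sigma_u(x-y)\frac{\partial^2W}{\partial\Phi^\sigma(x)\partial\Phi^\sigma(y)},\qquad
\mathcal B(W,W')=\frac12\sum_{\sigma,x,y}\dot P^\sigma_u(x-y)\frac{\partial W}{\partial\Phi^\sigma(x)}\frac{\partial W'}{\partial\Phi^\sigma(y)} .
$$
From now on, *field-independent terms and terms with more than $\bar n$ legs are deleted from $\mathcal A$ and $\mathcal B$.* Equation (2.3) is then an ordinary nonlinear equation for a polynomial.

A *monomial* with $n$ legs, and its size at scale $u$, are
$$
X=\sum_{y\in\mathbb Z^4}\prod_{i=1}^n\nabla^{w_i}\Phi^{\sigma_i}(y+x_i),\qquad
|X|_u=\lambda^4e^{\kappa\,\mathrm{diam}(x)/\lambda}\prod_{i=1}^n\frac{h\rho_{\sigma_i}}{\lambda^{1+|w_i|}},
$$
where $|w_i|\le q$. Its *symbol* $\hat X$ is its momentum-space kernel on $\sum p_i=0$, symmetrized over legs of the same species. A *vertex* is a sum $W=\sum_ja_jX_j$, and two sums with the same symbols are identified. We set
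$$\|W\|_u=\inf\sum_j|a_j|\,|X_j|_u ,$$
the infimum being over all representations. This defines a separable Banach space. We write $W_n$ for the part with $n$ legs. All vertices in the flow have $2\le n\le\bar n$ and are invariant under the lattice symmetries and under $Z_2\times Z_2$. In particular their symbols are even in $p$.

Next we choose local vertices. For each field content and each even $j$, take a basis of the invariant homogeneous polynomials of degree $j$ on $\sum p_i=0$, and replace $p_{i\mu}$ by $\sin p_{i\mu}$. For the kinetic terms take instead $\sum_x|\nabla\Phi^\sigma|^2$. This gives finite-range vertices $O_a$ with $n_a$ legs, of which $n_a^\psi$ are heavy, and with dimension $d_a=n_a+j$. Each is a finite sum of monomials with $j$ differences.

For even $d\le2N+6$ there is a unique projection
$$\pi_dW=\sum_{d_a\le d}c_a(W)O_a$$
such that the $n$-leg symbol of $W-\pi_dW$ is $O(|p|^{d+2-n})$ for $n\le d$. With $s_a(u)=h^{n_a}\rho^{n_a^\psi}\lambda^{4-d_a}$ we have
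$$\|O_a\|_u\le Cs_a(u),\qquad |c_a(W)|\,s_a(u)\le C\|W_{n_a}\|_u . \tag{2.4}$$
Indeed, let a monomial have $|w|=\sum|w_i|$ differences. Its Taylor coefficients of order $j$ vanish for $j<|w|$, and are otherwise at most $C\lambda^{j-|w|}e^{\kappa\,\mathrm{diam}(x)/\lambda}$. The $c_a$ are fixed combinations of coefficients of order at most $d_a-n_a$, and $\lambda\ge1$.

**Lemma 1.** *For $v\le u$,*
$$\|W_n\|_u\le e^{-(n-4)(u-v)}\|W_n\|_v, \tag{2.5}$$
$$\|(1-\pi_d)W_n\|_u\le Ce^{-(d-2)(u-v)}\|W_n\|_v\qquad(n\le d). \tag{2.6}$$
*Moreover,*
$$\|\mathcal AW_n\|_u\le Cn^2h^{-2}\|W_n\|_u,\qquad \|\mathcal B(W_n,W'_{n'})\|_u\le Cnn'h^{-2}\|W_n\|_u\|W'_{n'}\|_u . \tag{2.7}$$
*In (2.7), terms in which the contracted line is heavy gain a factor $\rho^{q-2}$.*

*Proof.* Inequality (2.5) holds for each monomial.

For (2.7), a contraction removes two legs of total weight $h^2\rho_\sigma^2\lambda^{-2-|w_i|-|w_j|}$ and inserts a factor bounded by (2.2). In $\mathcal B$, the new diameter is at most the sum of the two old ones and the length $|z|$ of the line. The sum $\sum_ze^{-\kappa|z|/\lambda}\le C\lambda^4$ then compensates for the loss of one volume factor $\lambda^4$.

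For (2.6), write $\lambda_u=e^u$ and $r=d+2-n$, and treat each field content separately. The vertex $W'=(1-\pi_d)W_n$ has symbol $O(|p|^r)$, and $\|W'\|_v\le C\|W_n\|_v$. By (2.5) we may assume $\lambda_u\ge2\lambda_v$. In a representation of $W'$, monomials with at least $r$ differences already gain $(\lambda_v/\lambda_u)^{n+r-4}$, which is the required factor.

For any other monomial, translate so that $x_n=0$, and move each $x_i$ to $0$ along a monotone lattice path. This gives the same monomial with all $x_i=0$, plus at most $4n\,\mathrm{diam}(x)$ signed monomials. These have one more difference and no larger diameter. Repeat until $r$ differences are reached. The terms with $r$ differences obey (2.6), because
$$\mathrm{diam}(x)^{r-|w|}e^{\kappa\,\mathrm{diam}(x)/\lambda_u}\le C\lambda_v^{r-|w|}e^{\kappa\,\mathrm{diam}(x)/\lambda_v}.$$

The remaining terms have all $x_i=0$. Their sum $Y$ lies in a fixed finite-dimensional space, with coefficients at most $Ch^{-n}\rho(v)^{-n^\psi}\lambda_v^{n+r-4}\|W'\|_v$. The symbol of $Y$ is $O(|p|^r)$, since this is true of $W'$ and of all the other terms. It is a Laurent polynomial in $z_{i\mu}=e^{ip_{i\mu}}$, $i<n$, so it lies in the $r$-th power of the ideal generated by the $z_{i\mu}-1$. Hence $Y$ is a combination of monomials with $r$ differences. By finite dimensionality, their diameters are bounded and their coefficients obey the same estimate. This proves (2.6). ∎

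We now put norms on measurable trajectories $u\mapsto W_u$. Let
$$|W|_{d,u}=\sum_{d_a\le d}|c_a(W)|s_a(u),$$
and let $|W|^\circ_{d,u}$ be the same sum with the $\psi^2$ term multiplied by $\rho$. For $0\le k\le N+1$ define
$$[W]_k=\sum_nn\sup_u(M\lambda)^{2k}\|W_{u,n}\|_u+\int_0^{\bar u}(M\lambda)^{2k}|W_u|^\circ_{2+2k,u}\,du,$$
$$[F]^*_k=\sum_n\sup_u(M\lambda)^{2k}\|F_{u,n}\|_u+\int_0^{\bar u}(M\lambda)^{2k}|F_u|_{4+2k,u}\,du .$$
Trajectories containing $\psi$ will occur only with $k=0$. The integral terms are what will remove the logarithms.

The solution of $\partial_uW=F$ with $(1-\pi_d)W_0=0$ and $\pi_dW_{\bar u}=0$ is
$$(\mathcal K_dF)_u=\int_0^u(1-\pi_d)F_v\,dv-\int_u^{\bar u}\pi_dF_v\,dv .$$

**Lemma 2.** *Let $d=2+2k$ or, if $\psi$ is absent, $d=4+2k$. Then, for $j+k\le N+1$,*
$$[\mathcal K_dF]_k\le C[F]_k^*,\qquad[\mathcal AW]_k^*\le C\eta[W]_k,\qquad[\mathcal B(W,W')]^*_{j+k}\le Ch^{-2}[W]_j[W']_k . \tag{2.8}$$

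*Proof.* Consider first $(1-\pi_{4+2k})F$, which is integrated upward in $u$. After including the weight $(M\lambda)^{2k}$, Lemma 1 gives the kernel $Ce^{-2(u-v)}$ for $n\le4+2k$, and $e^{-(n-4-2k)(u-v)}$ for larger $n$. Both have integral at most $C/n$.

For the local terms put $\omega_a=(M\lambda)^{2k}s_a$. If $d_a=4+2k$, then $\omega_a$ is constant in the absence of $\psi$, and nonincreasing otherwise. If $d_a<4+2k$, the term is integrated downward and $\omega_a$ is increasing. In all cases the supremum is bounded by the integral in $[F]_k^*$. For $d_a<4+2k$ we also have $\int_0^v\omega_a\,du\le\frac12\omega_a(v)$, except for $\psi^2$. For that term, $\partial_u\omega_a=2\rho\,\omega_a$ gives the same inequality with the extra factor $\rho$. This bounds the integral in $[\mathcal K_dF]_k$.

By (2.4) and (2.7), $[\mathcal AW]_k^*\le C(\bar n+\bar u)h^{-2}[W]_k$. This is the second inequality.

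The supremum part of the third inequality follows from (2.7). For the integral part, note that the symbol of $\mathcal B$ is a product of two symbols and a smooth propagator, and that two legs are lost. Orders of vanishing at $p=0$ add, so
$$\pi_{4+2j+2k}\,\mathcal B\big((1-\pi_{2+2j})W,\,(1-\pi_{2+2k})W'\big)=0 .$$
Every surviving term therefore contains $\pi_{2+2j}W$ or $\pi_{2+2k}W'$. We estimate this factor by its integral in $u$, and the other by its supremum. A $\psi^2$ vertex must be contracted with a heavy line, which supplies the factor $\rho$ needed in $|\cdot|^\circ$. ∎

## 3 STRUCTURES OF THE FULL THEORY

### 3.1 Defining the full theory

The full theory has action $S=\frac12(\Phi,H\Phi)+V_0$, where
$$V_0=\sum_x\Big[\frac{\nu_1}2\phi^2+\frac{\nu_2}2\psi^2+Q(\Phi)\Big],\qquad Q=\frac{g_1}{4!}\phi^4+\frac{g_2}{4!}\psi^4+\frac{g_3}4\phi^2\psi^2 . \tag{3.1}$$
We assume
$$|g_i|\le g,\qquad Q(\Phi)\ge bg|\Phi|^4 . \tag{3.2}$$
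The coupling $g_3$ may have either sign. We also write $Q$ for the vertex $\sum_xQ(\Phi(x))$. On a periodic lattice, $\langle\cdot\rangle$ denotes expectation in the probability measure proportional to $e^{-S}\prod_xd\Phi(x)$. The mass counterterms are fixed as follows.

**Theorem 1.** *There are real $\nu_1,\nu_2$ and a solution $V$ of (2.3) with initial value (3.1) such that*
$$\pi_2V_{\bar u}=0,\qquad[V-Q]_0\le C\eta\,gh^4 .$$

*Proof.* The constant trajectory $Q$ has $[Q]_0\le Cgh^4$. On the ball $[V-Q]_0\le gh^4$ we therefore have $h^{-2}[V]_0\le C\eta$. By Lemma 2, the map
$$V\mapsto Q+\mathcal K_2\big(\mathcal AV-\mathcal B(V,V)\big)$$
has Lipschitz constant $C\eta$ on this ball, and its image lies within $C\eta gh^4$ of $Q$. For small $\eta$ it has a fixed point, which satisfies the stated boundary conditions. ∎

### 3.2 Bounds on Green functions

We now compare the truncated flow with the exact measure. The comparison is needed in two cases.

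**(F)** $V^{(0)}=V$ is the solution of Theorem 1, and $V^{(k)}=0$ for $k\ge1$.

**(E)** The field $\psi$ is absent, $Q$ stands for $g_1\phi^4/4!$, and $V^{(0)},\dots,V^{(N)}$ are real trajectories with
$$\partial_uV^{(k)}=\mathcal AV^{(k)}-\sum_{i+j=k}\mathcal B(V^{(i)},V^{(j)}),\qquad V^{(k)}_0=\pi_{4+2k}V^{(k)}_0, \tag{3.3}$$
$$[V^{(0)}-Q]_0\le C\eta gh^4,\qquad[V^{(k)}]_k\le C\quad(k\ge1). \tag{3.4}$$

In both cases the action is $S=\frac12(\Phi,H\Phi)+V_0^{(0)}$. By (2.4), it consists of $\frac J2\sum|\nabla\Phi|^2$ with $|J-1|\le C\eta$, and a single-site polynomial. The quadratic coefficients of $V_0^{(0)}$ are at most $C\eta gh^2$, and its quartic part is at least $\frac12bg|\Phi|^4$. Hence
$$V_0^{(0)}(\Phi)\ge\sum_x\Big(\tfrac12bg|\Phi(x)|^4-C\eta gh^2|\Phi(x)|^2\Big). \tag{3.5}$$

Put $L_k=V_0^{(k)}$ for $k\ge1$. For $n$ legs of one species we define
$$
G_n^{(k)}(p)=\prod_{i=1}^n\hat H(p_i)\sum_{x_1,\dots,x_{n-1}}e^{i\sum p_i\cdot x_i}\sum_{s\ge0}\frac{(-1)^s}{s!}\sum_{\substack{j_1+\dots+j_s=k\\ j_i\ge1}}\langle\Phi(x_1);\dots;\Phi(x_n);L_{j_1};\dots;L_{j_s}\rangle . \tag{3.6}
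$$
Here $x_n=0$, $\sum p_i=0$, and semicolons denote cumulants. Thus $G_n^{(k)}$ is the coefficient of $\alpha^k$ in the connected amputated function of $S+\sum_j\alpha^jL_j$. It is a finite sum of exact correlation functions for the action $S$.

**Theorem 2.** *In cases (F) and (E), the correlation functions converge along periodic cubes of side $2^j\to\infty$. The limiting cumulants in (3.6) decay exponentially at a rate at least $cm$. For $n\le n_0$, $|w|\le n_0$, $k\le N$ and all real $p$,*
$$\Big|\partial_p^w\Big(G_n^{(k)}(p)-\delta_{k0}\delta_{n2}\hat H(p)+n!\,\hat V^{(k)}_{\bar u,n}(p)\Big)\Big|\le e^{-c/g}. \tag{3.7}$$

The proof takes the rest of this section. Let $\ell$ be the power of $2$ with $1/gm\le\ell<2/gm$. By (2.1), $g\log\ell\to0$ uniformly as $\epsilon\to0$. Therefore *any fixed power of $\ell$ can be absorbed in $e^{-c/g}$ by decreasing $c$.* This applies in particular to powers of $1/g$, $1/m$ and $1/M$.

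We work first on a torus $\mathbb T$ with sides in $\{\ell,2\ell\}$. A vertex is evaluated on a periodic field by summing $y$ over $\mathbb T$. With
$$\|\Phi\|_u=\max_{\sigma,\,x,\,|w|\le q}\frac{\lambda^{1+|w|}|\nabla^w\Phi^\sigma(x)|}{h\rho_\sigma},$$
we have
$$|W_n(\Phi)|\le|\mathbb T|\lambda^{-4}\|W_n\|_u\|\Phi\|_u^n . \tag{3.8}$$

Let $e_u^{(k)}$ be the integral over $[0,u]$ of the constant per site that was deleted from $\mathcal AV^{(k)}$. It does not depend on $\mathbb T$. For $e_u=e_u^{(0)}$, the estimate behind (2.7) gives $|\partial_ue_u|\le C\eta\lambda^{-4}$. Put
$$U_u^\alpha(\Phi)=\sum_{k=0}^N\alpha^k\big(V_u^{(k)}(\Phi)+e_u^{(k)}|\mathbb T|\big),\qquad U_u=U_u^{\alpha=0}.$$

Let $\mathcal E_u^\alpha$ be the left side minus the right side of the *untruncated* equation (2.3) on $\mathbb T$, evaluated on $U^\alpha$. For $\|\Phi\|_u\le\frac34$ and $|\alpha|\le1$,
$$|\mathcal E_u^\alpha(\Phi)|\le e^{-c/g}+\ell^C|\alpha|^{N+1}. \tag{3.9}$$
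There are three contributions.

- Terms with more than $\bar n$ legs give at most $\ell^C(3/4)^{\bar n}$, by (2.7) and (3.8).
- Terms of order higher than $N$ in $\alpha$ give at most $\ell^C|\alpha|^{N+1}$.
- The torus propagator is the sum of the periodic images of $\dot P$. This causes no error in $\mathcal B$. In $\mathcal A$, (2.2) bounds the nonzero images with an additional factor $Ce^{\kappa\,\mathrm{diam}(x)/\lambda}e^{-\kappa\ell/\lambda}$. The first exponential is paid by $|X|_u$, and the second is at most $e^{-c/g}$.

Let $\mathbb P_0$ be the law of the Gaussian process $\Phi_u$ on $\mathbb T$ with covariance $P_{\max(u,v)}$. It starts from $\Phi_{\bar u}=0$ and has independent increments as $u$ decreases. Define
$$Z=\mathbb E_0\,e^{-U_0(\Phi_0)},\qquad\mathbb P=Z^{-1}e^{-U_0(\Phi_0)}\,\mathbb P_0,\qquad\mathcal G=\{\|\Phi_u\|_u<\tfrac12\ \text{for all }u\}.$$
Under $\mathbb P$, the field $\Phi_0$ has the exact lattice distribution.

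By (2.2), $\nabla^w\Phi_u^\sigma(x)$ has variance at most $C\rho_\sigma^2\lambda^{-2-2|w|}$ under $\mathbb P_0$. Apply the exponential maximal inequality on unit intervals of $u$, and sum over sites. For each fixed $\theta>0$ this gives
$$\mathbb P_0\big(\sup_u\|\Phi_u\|_u\ge\theta\big)\le\ell^Ce^{-c\theta^2h^2}\le e^{-c/g}. \tag{3.10}$$

**Lemma 3.** *There is $C_1$ such that, for complex $\alpha$ and $f$ with $|\alpha|,\|f\|_\infty\le\ell^{-C_1}$,*
$$\mathbb E_0\big[e^{-U_0^\alpha(\Phi_0+f)}1_{\mathcal G}\big]=e^{-U^\alpha_{\bar u}(f)}+e^{-e_{\bar u}|\mathbb T|}\,O\big(e^{-c/g}+\ell^C|\alpha|^{N+1}\big).$$

*Proof.* By Itô's formula,
$$Y_u^{\alpha,f}=\exp\Big(-U_u^\alpha(\Phi_u+f)-\int_u^{\bar u}\mathcal E_v^\alpha(\Phi_v+f)\,dv\Big)$$
is a local martingale as $u$ decreases. Write $Y=Y^{0,0}$, so that $Y_{\bar u}=e^{-e_{\bar u}|\mathbb T|}$.

Let $\tau$ be the largest $u$ with $\|\Phi_u\|_u=\frac12$, and put $\tau=0$ on $\mathcal G$. The processes stopped at $\tau$ are bounded martingales. For large $C_1$ we have $\|f\|_u\le\frac14$. Then (3.8) and (3.9) give $|Y_u^{\alpha,f}|\le CY_u$ for $u\ge\tau$. Optional stopping yields
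$$\big|\mathbb E_0[Y_0^{\alpha,f}1_{\mathcal G}]-Y_{\bar u}^{\alpha,f}\big|\le CY_{\bar u}\,\tilde{\mathbb P}(\mathcal G^c),\qquad\tilde{\mathbb P}=(Y_\tau/Y_{\bar u})\,\mathbb P_0 .$$

By Girsanov's theorem, under $\tilde{\mathbb P}$ and for $u\ge\tau$,
$$\Phi_u=\tilde\Phi_u-\int_u^{\bar u}\dot P_v\frac{\partial U_v}{\partial\Phi}(\Phi_v)\,dv,$$
where $\tilde\Phi$ has law $\mathbb P_0$. Differentiating a monomial and using (2.2) bounds the $\|\cdot\|_v$ norm of the integrand by $Ch^{-2}[V^{(0)}]_0\le C\eta$. Field norms satisfy $\|\cdot\|_u\le e^{-(v-u)}\|\cdot\|_v$ for $v\ge u$. So the integral has $\|\cdot\|_u$ norm at most $C\eta\le\frac14$.

On $\mathcal G^c$ we must therefore have $\sup_u\|\tilde\Phi_u\|_u\ge\frac14$, and (3.10) gives $\tilde{\mathbb P}(\mathcal G^c)\le e^{-c/g}$. Finally, (3.9) allows us to remove $\mathcal E^\alpha$ from $Y_0^{\alpha,f}$ on $\mathcal G$. ∎

The next lemma excludes large fields in the exact measure. We use Gaussian domination [19] in the following form. On a torus with even sides, let the action be $\frac J2\sum|\nabla\Phi|^2$ plus a translation-invariant single-site term. Then, for real $f$ whose components have zero sum,
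$$\langle e^{(f,\Phi)}\rangle\le\exp\Big(\frac1{2J}\big(f,(-\Delta)^{-1}f\big)\Big). \tag{3.11}$$
The single-site term need not be convex or rotation invariant.

**Lemma 4.** $\mathbb P(\mathcal G^c)\le e^{-c/g}$.

*Proof.* We treat the nonconstant modes first. Let $\bar\Phi$ be the spatial mean of $\Phi_0$, and write
$$\Phi_u=e^{-tH}\bar\Phi+\chi_u,\qquad\chi_u=e^{-tH}(\Phi_0-\bar\Phi)+\xi_u,\qquad\xi_u=\Phi_u-e^{-tH}\Phi_0 .$$
Under $\mathbb P_0$, the process $\xi$ is uncorrelated with $\Phi_0$, hence independent of it. So $\xi$ has the same law under $\mathbb P$.

By (3.11), under $\mathbb P$ the variable $\nabla^we^{-tH}(\Phi_0-\bar\Phi)^\sigma(x)$ is sub-Gaussian. Its variance parameter is at most
$$\frac C{|\mathbb T|}\sum_{p\ne0}|p|^{2|w|-2}e^{-ct|p|^2-2tm_\sigma^2}\le C\rho_\sigma^2\lambda^{-2-2|w|}.$$
We use this at integer $u$. Between integers, we use that $e^{-sH}$ contracts the supremum norm and commutes with differences. This proves the analogue of (3.10) for $e^{-tH}(\Phi_0-\bar\Phi)$ under $\mathbb P$.

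The same argument applies to $e^{-tH}\Phi_0$ under $\mathbb P_0$, whose covariance is at most $P_u$. Together with (3.10), it controls $\xi$. Thus, outside an event of $\mathbb P$-probability $e^{-c/g}$,
$$\sup_u\|\chi_u\|_u\le\tfrac1{10}. \tag{3.12}$$

It remains to confine the constant mode. Put
$$z_\sigma(u)=\frac{\lambda e^{-tm_\sigma^2}|\bar\Phi^\sigma|}{h\rho_\sigma}.$$
Since $\partial_ut\ge2\lambda^2$, we have $\partial_u\log z_\sigma\le2-2m_\sigma^2\lambda^2$. Consider the grid $u_j=j/10$. If $\max_\sigma z_\sigma(u_j)<\frac14$ at every grid point, then $z_\sigma<0.31$ throughout, and (3.12) implies $\mathcal G$.

Otherwise, let $v=u_j$ be the first grid point at which some $z_\sigma$ is at least $\frac14$. If $j=0$, then $\rho_\sigma(v)\ge\frac12$. If $j\ge1$, this $z_\sigma$ has increased since $u_{j-1}$. That forces $m_\sigma e^{u_{j-1}}\le1$, and so $\rho_\sigma(v)\ge\frac13$. In either case (3.12) gives
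$$|\Phi_v(x)|\ge he^{-v}/20\qquad\text{at every site.}$$

For $j=0$ we apply (3.5). For $j\ge1$ we have $\|\Phi_u\|_u<\frac12$ for all $u\le v$, and we apply (3.2), (3.8) and $[V^{(0)}-Q]_0\le C\eta gh^4$. For small $\eta$, both cases give
$$V_v^{(0)}(\Phi_v)\ge cgh^4|\mathbb T|e^{-4v}.$$
Now $gh^4=\eta^2/g$, $|\mathbb T|e^{-4v}\ge1$ and $|e_{\bar u}-e_v|\le C\eta e^{-4v}$. Hence
$$U_v(\Phi_v)\ge e_{\bar u}|\mathbb T|+c/g .$$

Conditionally on $\Phi_v$, the positive local martingale $Y_u/Y_v$, $u\le v$, has expectation at most one. On the event under consideration, $\int_0^v|\mathcal E_u^0|\,du\le\frac12$. The integral of $e^{-U_0(\Phi_0)}$ over this event is therefore at most $2e^{-e_{\bar u}|\mathbb T|-c/g}$. Lemma 3 gives $Z\ge\frac12e^{-e_{\bar u}|\mathbb T|}$. Summing over the at most $1+10\bar u$ values of $j$ proves the lemma. ∎

*Proof of Theorem 2.* We need a crude moment bound, valid on every torus:
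$$\langle|\Phi(x)|^s\rangle\le C_sg^{-s/2}. \tag{3.13}$$
Integrate $\langle|\Phi(x)|^s\,\Phi(x)\cdot\partial S/\partial\Phi(x)\rangle$ by parts. Translation invariance and Hölder's inequality give $2bgy^4\le Cy^2+s+2$ for $y=\langle|\Phi(x)|^{s+4}\rangle^{1/(s+4)}$. This implies (3.13).

Lemmas 3 and 4 show that
$$Z=e^{-e_{\bar u}|\mathbb T|}\big(1+O(e^{-c/g})\big). \tag{3.14}$$
Divide the identity of Lemma 3 by $Z$. Apply Cauchy's estimate with radius $\ell^{-C_1}$ in $f$ and radius $e^{-c'/g}$ in $\alpha$, where $c'=c/(2N+2)$. For Taylor coefficients of order at most $N$ in $\alpha$ and at most $n_0$ in $f$, the error is
$$\ell^C\big(e^{-(c-Nc')/g}+e^{-c'/g}\big).$$

The coefficients on the left are expectations of polynomials times $1_{\mathcal G}$. By Schwarz's inequality, (3.13) and Lemma 4, removing the indicator costs $e^{-c/g}$. All these coefficients are at most $\ell^C$, so we may also take formal logarithms. Thus, to these orders, the Taylor coefficients of
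$$-\log\big\langle e^{U_0(\Phi)-U_0^\alpha(\Phi+f)}\big\rangle\qquad\text{and}\qquad U^\alpha_{\bar u}(f)-U_{\bar u}(0)$$
agree up to $e^{-c/g}$. By a shift of the integration variable, the first series equals
$$\tfrac12(f,Hf)-\log\big\langle e^{(Hf,\Phi)-\sum_j\alpha^jL_j}\big\rangle .$$
This proves the position-space form of (3.7) on the cube of side $\ell$.

In the Appendix we deduce from (3.13) and (3.14) that the cumulants in (3.6) have infinite-volume limits. If $D$ is the diameter of all the points involved, including insertion points, they are bounded by $\ell^Ce^{-cmD}$. This holds both on the cube and in the limit. For $D\le\ell/2$ the two versions differ by at most $e^{-c/g}$.

The kernels of $V^{(k)}_{\bar u,n}$ obey the same decay bound by the definition of $\|\cdot\|_{\bar u}$, and their torus versions are their periodizations. Since $m\ell\ge1/g$, configurations with $D>\ell/8$ contribute at most $e^{-c/g}$ to every sum, even with a weight $D^{n_0}$. There are at most $\ell^C$ other configurations, and on these we use the comparison on the cube. Fourier transformation gives (3.7). ∎

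## 4 DECOUPLING, FACTORIZATION AND EFFECTIVE LAGRANGIANS

### 4.1 Low-energy effective field theory and decoupling

Let $V^\phi=V|_{\psi=0}$, with $V$ from Theorem 1. Since $V$ is even in $\psi$, the trajectory $V^\phi$ obeys the one-field equation with a source:
$$\partial_uV^\phi=\mathcal AV^\phi-\mathcal B(V^\phi,V^\phi)+\Sigma .$$
Here $\Sigma$ is obtained by closing a heavy line on the vertices with exactly two heavy legs. There is only one such contraction in each monomial, so
$$\|\Sigma_{u,n}\|_u\le Ch^{-2}\rho^{q-2}\|V_{u,n+2}\|_u .$$
For $1\le k\le N+1$, the function $(M\lambda)^{2k}\rho^{q-2}$ has bounded supremum and bounded integral in $u$. Hence
$$[\Sigma]_k^*\le C\eta\qquad(1\le k\le N+1). \tag{4.1}$$

We define the low-energy theory by matching all couplings of dimension at most four at $u=\bar u$:
$$V^{(0)}=\pi_4V^\phi_{\bar u}+\mathcal K_4\big(\mathcal AV^{(0)}-\mathcal B(V^{(0)},V^{(0)})\big). \tag{4.2}$$
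The first term is independent of $u$, has no mass term, and lies within $C\eta gh^4$ of $Q=g_1\sum\phi^4/4!$ in $[\cdot]_0$. The contraction argument of Theorem 1 therefore gives a solution with $[V^{(0)}-Q]_0\le C\eta gh^4$. Its initial value has dimension at most four, so
$$S_{\rm eff}=\tfrac12(\phi,H\phi)+V_0^{(0)}$$
is an ordinary nearest-neighbor $\phi^4$ action with positive quartic coupling. The decoupling theorem for this action is the case $N=0$ of what follows.

### 4.2 Factorization of virtual heavy particle effects

**Theorem 3.** *There are trajectories $V^{(1)},\dots,V^{(N)}$ which, together with $V^{(0)}$, satisfy (3.3) and (3.4). The remainders $R^{(k+1)}=V^\phi-\sum_{j=0}^kV^{(j)}$ obey*
$$\pi_{4+2k}R^{(k+1)}_{\bar u}=0,\qquad[R^{(k+1)}]_{k+1}\le C\eta\qquad(0\le k\le N). \tag{4.3}$$

*Proof.* We use induction on $k$, proving also that $[V^{(k)}]_k\le C\eta$ for $k\ge1$. For $k=0$, the trajectory is given by (4.2). For $k\ge1$, define it by
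$$V^{(k)}=\pi_{4+2k}R^{(k)}_{\bar u}+\mathcal K_{4+2k}\Big(\mathcal AV^{(k)}-2\mathcal B(V^{(0)},V^{(k)})-\sum_{i=1}^{k-1}\mathcal B(V^{(i)},V^{(k-i)})\Big). \tag{4.4}$$
By the previous step, the first term contains only vertices of dimension exactly $4+2k$. For these, $(M\lambda)^{2k}s_a$ is independent of $u$. So the first term has $[\cdot]_k$ norm at most $C[R^{(k)}]_k$.

By Lemma 2, the operator acting on $V^{(k)}$ on the right of (4.4) has norm $C\eta<\frac12$, and the last sum contributes at most $Ch^{-2}\eta^2$. A Neumann series gives a solution with $[V^{(k)}]_k\le C\eta$. It satisfies (3.3).

For every $k\ge0$, subtracting the flow equations gives
$$\partial_uR^{(k+1)}=\mathcal AR^{(k+1)}-\mathcal B(V^\phi+V^{(0)},R^{(k+1)})-\sum_{i=1}^k\mathcal B(V^{(i)},R^{(k+1-i)})+\Sigma . \tag{4.5}$$
By construction $\pi_{4+2k}R^{(k+1)}_{\bar u}=0$. Also, $R_0^{(k+1)}$ is local of dimension at most $4+2k$. Hence $R^{(k+1)}$ equals $\mathcal K_{4+2k}$ applied to the right side of (4.5).

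The norm $[R^{(k+1)}]_{k+1}$ is finite, because $M\lambda$ ranges over a compact subinterval of $(0,\infty)$. Lemma 2 at level $k+1$ and (4.1) give
$$[R^{(k+1)}]_{k+1}\le C\eta\,[R^{(k+1)}]_{k+1}+Ch^{-2}\eta^2+C\eta .$$
Absorbing the first term on the right completes the induction. ∎

We can now state the main result. Let $G_n$ be the function (3.6) of the full theory with $k=0$ and light legs. Let $G_n^{(k)}$ be the functions (3.6) for the action $S_{\rm eff}$ and the vertices $L_k=V_0^{(k)}$.

**Theorem 4.** *Fix $N\ge0$, $n_0\ge4$, $b>0$ and $K\ge1$. There are $\epsilon,c,C>0$ with the following property. Let $0<m\le M\le1$, let the couplings satisfy (3.2), and let $g\log(2/m)\le\epsilon$. Then there are mass counterterms $\nu_1,\nu_2$, a one-field nearest-neighbor $\phi^4$ action $S_{\rm eff}$, and local vertices*
$$L_k=\sum_{d_a\le4+2k}c_a^{(k)}O_a,\qquad|c_a^{(k)}|\le Cg^{n_a/2}M^{-2k}\qquad(1\le k\le N), \tag{4.6}$$
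*such that the following hold.*

*(i) Both theories have infinite-volume limits, in which the cumulants in (3.6) decay at a rate at least $cm$. The full theory satisfies the renormalization conditions*
$$\sum_x\langle\Phi^\sigma(x)\Phi^\sigma(0)\rangle=m_\sigma^{-2}\big(1+O(e^{-c/g})\big),\qquad|G_4(0)+g_1|\le\tfrac12g_1 .$$

*(ii) For $n\le n_0$, $|w|\le n_0$ and $|p_i|\le Km$, the exact Green functions obey*
$$\Big|\partial_p^w\Big(G_n-\sum_{k=0}^NG_n^{(k)}\Big)(p)\Big|\le C\,g^{n/2}\,m^{4-n-|w|}\Big(\frac mM\Big)^{2N+2}. \tag{4.7}$$

*Proof.* Take the objects of Theorems 1 and 3, with $\eta$ now fixed, so that $h^{-1}\le Cg^{1/2}$. The bound (4.6) follows from (2.4) at $u=0$ and $[V^{(k)}]_k\le C$.

Theorem 2 applies to both theories and gives the limits and the decay. The two-point conditions follow from (3.7) and $\pi_2V_{\bar u}=0$. The four-point condition follows from (3.7) and
$$|4!\,\hat V^\phi_{\bar u,4}(0)-g_1|\le C\eta g,\qquad g_1\ge24bg .$$

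By (3.7), the difference in (4.7) equals $-n!\,\partial_p^w\hat R^{(N+1)}_{\bar u,n}(p)+O(e^{-c/g})$. For a light monomial at $|p_i|\le Km$, each lattice difference gives a factor $O(m)$. Each momentum derivative removes one such factor or gives a factor of the diameter. Hence
$$|\partial_p^w\hat X(p)|\le Ch^{-n}m^{4-n-|w|}|X|_{\bar u}.$$
By (4.3), $\|R^{(N+1)}_{\bar u,n}\|_{\bar u}\le C(m/M)^{2N+2}$. This gives the right side of (4.7). Finally, $e^{-c/g}\le g^{n/2}m^{2N+6}$ for small $\epsilon$, so the remaining error is absorbed. ∎

### 4.3 Irrelevant operators in the effective Lagrangian

Restore the lattice spacing $1/\Lambda_0$. The hypothesis becomes $g\log(2\Lambda_0/m)\le\epsilon$, and (4.7) keeps its form. A vertex of dimension $d_a$ in $L_k$ has a coefficient bounded by
$$Cg^{n_a/2}M^{-2k}\Lambda_0^{\,4+2k-d_a}.$$
The vertices of dimension $4+2k$ thus have couplings of order at most $1/M^{2k}$, uniformly in the cutoff. Those of lower dimension are counterterms. They play the role of the subtractions in the normal products of Ref. [6].

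The first correction is a single insertion of $-L_1$. Its dimension-six part is spanned by lattice versions of $\phi^6$, $\phi^2(\partial\phi)^2$, $(\partial^2\phi)^2$ and $\sum_\mu(\partial_\mu^2\phi)^2$. The last appears because the regulator has only hypercubic symmetry. The second correction is an insertion of $-L_2$ plus one half of a double insertion of $L_1$.

All couplings are obtained from the convergent iterations in Theorem 1, (4.2) and (4.4). They need no further information about the exact measure. As in Ref. [6], they are matched at zero momentum and may depend on $m$.

## 5 CONCLUSIONS

For the two-scalar model in four dimensions, we have shown that heavy-particle effects factorize into local vertices to every order in $1/M^2$, at the level of exact infinite-volume Green functions. This replaces the coefficientwise statement of Ref. [6] by an inequality at nonzero coupling. In the range considered, it also replaces the polynomial in $\log(M/m)$ by a constant.

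The restriction $g\log(2\Lambda_0/m)\le\epsilon$ is essential to the proof, and $\epsilon$ depends on $N$ and $n_0$. Our theorem therefore does not contain the formal limit $\Lambda_0\to\infty$ of Ref. [6]. At fixed bare coupling and arbitrarily large $\Lambda_0/m$, large fields at the lattice scale would no longer be negligible compared with powers of $m/M$. They would have to be included in the flow, as in Refs. [12,13]. That extension remains open, as does the extension to gauge theories.

## APPENDIX

Here we prove the infinite-volume statements used in Theorem 2. The doubling argument is a version of the purity bootstrap [20].

Let $\mathcal Z(\mathbb T)=\int e^{-S}\prod d\Phi=Z\det(H/2\pi)^{-1/2}$. The Fourier coefficients of $\log\hat H$ are at most $\ell^Ce^{-cm|x|}$, by analyticity in a strip of width $cm$. Poisson summation and (3.14) therefore give a number $f_0$, independent of $\mathbb T$, with
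$$\log\mathcal Z(\mathbb T)=f_0|\mathbb T|+O(e^{-c/g})\qquad\text{for sides in }\{\ell,2\ell\}. \tag{A.1}$$

In each direction $\mu$ we have $\mathcal Z=\mathrm{Tr}\,T^{\mathbb T_\mu}$, where $\mathbb T_\mu$ is the side in that direction. The transfer operator $T$ depends only on the other three sides. It is positive and trace class, being a Gaussian convolution between two equal rapidly decreasing multipliers. Let $\tau_0\ge\tau_1\ge\dots$ be its eigenvalues, and let $2_\mu\mathbb T$ be the torus with side $\mu$ doubled. Put
$$y_\mu(\mathbb T)=\sum_{i\ge1}(\tau_i/\tau_0)^{\mathbb T_\mu},\qquad\delta_\mu(\mathbb T)=2\log\mathcal Z(\mathbb T)-\log\mathcal Z(2_\mu\mathbb T).$$
Since $y_\mu(2_\mu\mathbb T)\le\min(y_\mu,y_\mu^2)$, we have $1+y_\mu\le e^{\delta_\mu}\le(1+y_\mu)^2$. So $\delta_\mu(\mathbb T)\le1$ implies
$$y_\mu(\mathbb T)\le2\delta_\mu(\mathbb T),\qquad0\le\delta_\mu(2_\mu\mathbb T)\le8\delta_\mu(\mathbb T)^2 . \tag{A.2}$$

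Let $\ell_j=2^j\ell$. Let $\beta_j$ be the oscillation of $\ell_j^4\log\mathcal Z(\mathbb T)/|\mathbb T|$ over tori with sides in $\{\ell_j,2\ell_j\}$. Doubling side $\mu$ lowers this function by $\ell_j^4\delta_\mu/2|\mathbb T|$.

Suppose that $\beta_j$ is small. Allow the side $4\ell_j$ in one direction after another. At each of the four steps, (A.2) bounds the new increments by a constant times the square of the previous oscillation. The oscillation over all sides in $\{\ell_j,2\ell_j,4\ell_j\}$ is therefore at most $C\beta_j$. A second application of (A.2) bounds every increment from $2\ell_j$ to $4\ell_j$ by $C\beta_j^2$. Hence
$$\beta_{j+1}\le C\beta_j^2 .$$
By (A.1), $\beta_0\le e^{-c/g}$. Iterating, and using (A.2) once more, we obtain
$$y_\mu(\mathbb T)\le e^{-\gamma\mathbb T_\mu},\qquad\gamma=\frac c{g\ell}\ge\frac{cm}2, \tag{A.3}$$
for all $j$, all $\mu$, and all tori with sides in $\{\ell_j,2\ell_j\}$.

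Normalize $\tau_0=1$ and write $T=\Pi+T'$, where $\Pi$ projects on the leading eigenvector. In the Schatten norm of order $\mathbb T_\mu$,
$$\|T'\|\le e^{-\gamma},\qquad\|\Pi\|=1,\qquad\|T\|^{\mathbb T_\mu}\le2 .$$
The expectation of a product of bounded single-site functions is a trace of $\mathbb T_\mu$ factors $T$, separated by multiplication operators, divided by $1+y_\mu$. Suppose that $s$ consecutive factors have no insertion between them. By Hölder's inequality for Schatten norms, replacing $T^s=\Pi+T'^s$ by $\Pi$ changes the trace by at most $2e^{-\gamma s}$ times the product of the supremum norms.

This extends to monomials of bounded degree $r$. Cut off each field factor at $|\Phi(x)|\le A$. By (3.13), the total error is at most $\ell^CA^{-1}+CA^re^{-\gamma s}$. Choosing $A=e^{\gamma s/(r+1)}$ makes it $\ell^Ce^{-c\gamma s}$. We draw two conclusions.

First, consider a cumulant of a bounded number of local monomials, whose supports have total diameter $D$ on the torus. For $D$ larger than a constant, in some direction the supports split into two groups separated on both sides by gaps of length at least $cD$. Inserting $\Pi$ in both gaps factorizes every moment between the groups, up to $\ell^Ce^{-c\gamma D}$. The moment-cumulant formula then bounds the cumulant by $\ell^Ce^{-cmD}$, uniformly in $j$. For bounded $D$, this bound follows from (3.13).

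Second, consider a monomial with diameter at most $\ell_j/2$. Its expectations on two tori with sides in $\{\ell_j,2\ell_j\}$ that differ by one doubling are both within $\ell^Ce^{-c\gamma\ell_j}$ of the same matrix element in the leading eigenvector. Four doublings lead from the cube of side $\ell_j$ to that of side $\ell_{j+1}$. These errors are summable in $j$, so the infinite-volume limit exists. For diameter at most $\ell/2$, the limit differs from the value on the cube of side $\ell$ by at most $\ell^Ce^{-c\gamma\ell}\le e^{-c/g}$. The same then holds for cumulants. ∎
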